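\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\newtheorem*{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\title[Hilbert property in $\Z_p$-extensions]{Hilbert property for elliptic fibrations and degree-one del Pezzo surfaces in $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
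\subjclass[2020]{14G05, 14J27 (11G05, 11G18, 11R23, 14J26).}

\begin{document}

\begin{abstract}
We show that every del Pezzo surface of degree one over $\Q$ has the Hilbert property over the anticyclotomic $\Z_p$-extension of a suitable imaginary quadratic field, for a set of primes $p$ of positive density. It follows that every geometrically rational surface over $\Q$ with a rational point has the Hilbert property over some extension of this kind. We also show that every non-isotrivial elliptic fibration over projective space, defined over a totally real field, acquires Zariski-dense points over a $\Z_p$-extension of a number field, and acquires the Hilbert property up to isogeny. The results are unconditional. They require no second fibration, no initial non-torsion point and no bound on the geometric genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

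A variety has the \emph{Hilbert property} if its rational points remain Zariski-dense after discarding those which lift to any given finite collection of non-trivial covers (see Section~\ref{sec:HP}). Colliot-Th\'el\`ene and Sansuc \cite{CTS} asked whether all unirational varieties over Hilbertian fields have this property. Conjectures of Campana and of Corvaja and Zannier predict it, after a finite extension, for all simply connected special varieties \cite[\S1]{FJ}. The following is a basic test of these expectations.

\begin{question}
Does every del Pezzo surface of degree one over a number field have the Hilbert property? Does every non-isotrivial elliptic surface over $\P^1$ acquire it over a finite extension?
\end{question}

Both parts are open, even if one only asks for Zariski-density. The existing unconditional results come mostly from geometry. Corvaja and Zannier \cite{CZ} and Demeio \cite{DEM} move rational points along two genus-$1$ fibrations, and Demeio, Streeter and Winter \cite{DSW25} allow one fibration to be replaced by a non-linear family of curves of genus at most $1$. No suitable second family is known on a general del Pezzo surface of degree one over its field of definition. On an elliptic surface of Kodaira dimension $1$, none exists.

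In this paper we use a single fibration and fill its fibers with images of CM points on Shimura curves. This answers both parts of the question up to a $\Z_p$-extension, the second also up to isogeny, for surfaces defined over $\Q$ and over totally real fields respectively.

Let $K$ be a totally imaginary quadratic extension of a totally real number field $F$. For an ideal $\fc\subset\cO_F$, let $K[\fc]$ be the ring class field of conductor $\fc$. For a prime $\fp\mid p$ of $F$, put $K[\fc\fp^\infty]=\bigcup_m K[\fc\fp^m]$. The Galois group of this field over $K$ is the product of a finite abelian group and $\Z_p^{[F_\fp:\Q_p]}$. In particular, it is a $\Z_p$-extension of a number field whenever $F_\fp=\Q_p$. All our elliptic fibrations have a section.

\begin{theorem}\label{thm:1}
Let $X\to\P^n_F$ be an elliptic fibration with non-constant $j$-invariant over a totally real number field $F$. Let $\fq\nmid 2$ be one of the infinitely many primes of $F$ at which some smooth fiber over $\P^n(F)$ has non-integral $j$-invariant. Let $K/F$ be any totally imaginary quadratic extension in which $\fq$ does not split, let $\fp\neq\fq$ be any prime of $F$, and put $L=K[\fq\fp^\infty]$. Then:
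\begin{enumerate}
\item $X(L)$ is Zariski-dense in $X$;
\item there is a cyclic isogeny $X'\dashrightarrow X_L$ of elliptic fibrations over $\P^n_L$, of degree at most $25$, such that $X'$ has the Hilbert property over $L$.
\end{enumerate}
In particular, $X$ itself has the Hilbert property over $L$ if its generic fiber has no isogeny of prime degree over $\overline F(\P^n)$.
\end{theorem}

We turn to del Pezzo surfaces. Those of degree at least $3$ with a rational point have the Hilbert property over any number field, and so do those of degree $2$ with a rational point outside an explicit proper closed subset; see \cite{M,STR,DSW24}. In degree one, the surfaces of Picard rank at least $2$ are unirational \cite{KM}. For Picard rank $1$, density criteria were given by Salgado and van Luijk \cite{SvL}, by Desjardins and Winter \cite{DW} and by Nijgh \cite{NIJ}. The Hilbert property was proved in \cite{DSW25} for those members of Nijgh's family which carry a suitable non-torsion point. Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} recently constructed unirational examples. Each of these results puts a condition on the surface. The approach through root numbers \cite{VA,DES} depends on the parity conjecture and, in general, on further conjectures about values of binary forms.

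Our second theorem applies to every surface over $\Q$. For an imaginary quadratic field $K$, write $K_{p,\infty}$ for its anticyclotomic $\Z_p$-extension. The \emph{$j$-invariant} of a del Pezzo surface of degree one is that of its anticanonical pencil.

\begin{theorem}\label{thm:2}
Let $S$ be a del Pezzo surface of degree one over $\Q$.
\begin{enumerate}
\item Suppose that the $j$-invariant of $S$ is non-constant. There is an integer $M\geq1$ such that, for every imaginary quadratic field $K$ of discriminant prime to $M$, the surface $S$ has the Hilbert property over $K_{p,\infty}$ for all $p$ in a set of primes of density at least $1/24$.
\item Suppose that the $j$-invariant of $S$ is constant, and let $K=\Q(\sqrt{-3})$. Then $S$ has the Hilbert property over $K_{p,\infty}$ for all but finitely many primes $p\equiv2\pmod 3$.
\end{enumerate}
\end{theorem}

\begin{remark}
These extensions do not simplify the geometry of $S$. The Galois action on the $240$ exceptional curves factors through $W(E_8)$, which has order $2^{14}3^55^27$. If $p\geq11$ and $K$ is not contained in the splitting field of $S$, the image of Galois is therefore the same over $K_{p,\infty}$ as over $\Q$. In particular, Picard rank $1$ is preserved.

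Nor does Theorem~\ref{thm:2} follow from the general results on large fields. Over a large field of characteristic zero every elliptic curve has infinite rank \cite{FP}, whereas many elliptic curves have finite rank over $K_{p,\infty}$ \cite{BD05}.
\end{remark}

\begin{remark}
We do not answer the Question over number fields. The first layer of the tower in which we find a non-torsion point depends on the fiber, and we have no bound for it that is uniform in the fiber.
\end{remark}

The proofs have two steps. The first is a criterion (Theorem~\ref{thm:criterion}): over the fields above, a non-thin set of fibers of \emph{infinite} rank gives the Hilbert property up to isogeny. As in \cite{CZ,DEM,DSW25}, we sort covers according to their restriction to a general fiber. Those which are unramified there are usually dealt with by a second family of curves. Here they are dealt with by the infinitude of the weak Mordell--Weil groups.

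The second step is to find one tower in which enough fibers have infinite rank. Rank growth of a single curve in a ring class tower is well known under a Heegner hypothesis; see Nekov\'a\v r and Schappacher \cite{NS}, Breuer and Im \cite{BI}, and Cornut and Vatsal \cite{CV}. That hypothesis is a parity condition on the conductor, and verifying it along a family would require a squarefree sieve for the discriminant. We avoid this by imposing potentially multiplicative reduction at a fixed non-split prime. The quaternion algebra may then be taken either split or ramified at that prime, so both parities can be used. This feature of such primes is familiar from work of Bertolini and Darmon \cite{BD97}.

Finally, the classification of surfaces gives the following consequence. It covers every smooth projective unirational surface over $\Q$.

\begin{theorem}\label{thm:3}
Let $X$ be a smooth projective geometrically rational surface over $\Q$ with $X(\Q)\neq\emptyset$. Then $X$ has the Hilbert property over $K_{p,\infty}$ for some imaginary quadratic field $K$ and some prime $p$.
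\end{theorem}

\section{Elliptic fibrations and the Hilbert property}

This section contains the proof of Theorem~\ref{thm:1}. All fields have characteristic zero.

\subsection{Hilbert property}\label{sec:HP}

\begin{mydef}
Let $V$ be a geometrically integral variety over a field $k$. A set $A\subset V(k)$ is \emph{thin} if there are finitely many integral varieties $Y_i$ and finite surjective morphisms $f_i\colon Y_i\to V$ of degree at least $2$ such that $A\setminus\bigcup_i f_i(Y_i(k))$ is not Zariski-dense. The variety $V$ has the \emph{Hilbert property} over $k$ if $V(k)$ is not thin.
\end{mydef}

One may take the $Y_i$ to be normal and geometrically integral. A finite union of thin sets is thin, and the Hilbert property is a birational invariant. For a number field $k$ we use two standard facts.
\begin{enumerate}
\item[(T1)] If $k'/k$ is finite and $A\subset V(k)$ is thin in $V_{k'}$, then $A$ is thin in $V$ \cite[Prop.~3.2.1]{SER}.
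\item[(T2)] If $T$ is a finite set of places, the points of $\P^n(k)$ lying in a given non-empty open subset of $\prod_{v\in T}\P^n(k_v)$ form a non-thin set. This follows from weak approximation and \cite[Thm.~3.5.3]{SER}.
\end{enumerate}

\begin{mydef}
A \emph{tower} over a number field $k$ is a Galois extension $L/k$ whose group is a quotient of $\widehat\Z^d$ for some $d$.
\end{mydef}

The fields $K[\fq\fp^\infty]$ and $K_{p,\infty}$ are towers over $K$. If $k\subset k'\subset L$ with $k'/k$ finite, then $L/k'$ is a tower with the same $d$. For $m\geq1$, the fixed field $k'_{(m)}$ of $m!\cdot\Gal(L/k')$ is a number field. It contains every subextension of $L/k'$ of degree at most $m$.

The next lemma is known; see \cite{GP} for Hilbert properties in small extensions. We include the short proof.

\begin{lemma}\label{lem:thin}
Let $L/k$ be a tower and let $V/k$ be geometrically integral. If $A\subset V(k)$ is not thin in $V$, then it is not thin in $V_L$.
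\end{lemma}

\begin{proof}
Suppose that the covers $f_i\colon Y_i\to V_L$, of degree at most $m$, show that $A$ is thin in $V_L$. They are defined over a finite extension $k'\subset L$ of $k$. An $L$-point of $Y_i$ above a point of $A$ has degree at most $m$ over $k'$, so it is defined over $k'_{(m)}$. Thus $A$ is thin over $k'_{(m)}$, and (T1) gives a contradiction.
\end{proof}

\subsection{Fibers of infinite rank}

Throughout this subsection, $L$ is a tower over a number field $k$. A \emph{layer} is a finite extension of $k$ inside $L$.

\begin{lemma}\label{lem:kummer}
Let $E/L$ be an elliptic curve such that $E(L)$ has infinite rank, and let $\beta\in\End_L(E)$ have degree greater than $1$. Then $E(L)/\beta E(L)$ is infinite.
\end{lemma}

\begin{proof}
Enlarging $k$, we may assume that $E$ and $\beta$ are defined over $k$. Let $k'$ be a layer and let $r$ be the rank of $E(k')$. Since $\beta$ multiplies the canonical height by $\deg\beta$, its determinant on $E(k')\otimes\mathbb R$ has absolute value $(\deg\beta)^{r/2}$. Hence $E(k')/\beta E(k')$ has at least $(\deg\beta)^{r/2}$ elements.

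If $P\in E(k')$ equals $\beta Q$ with $Q\in E(L)$, associate to $P$ the cocycle $\sigma\mapsto\sigma Q-Q$. This gives an injection
\[
\ker\bigl(E(k')/\beta E(k')\to E(L)/\beta E(L)\bigr)\hookrightarrow H^1\bigl(\Gal(L/k'),E(L)[\beta]\bigr).
\]
A continuous cocycle is determined by its values on $d$ topological generators, so the group on the right has order at most $(\deg\beta)^d$. Therefore $E(L)/\beta E(L)$ has at least $(\deg\beta)^{r/2-d}$ elements, and $r$ is unbounded as $k'$ varies.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $E/L$ be an elliptic curve with a non-torsion $L$-point. For $1\leq i\leq r$, let $g_i\colon C_i\to E$ be a finite morphism from a smooth projective geometrically integral curve over $L$. Whenever $C_i$ has genus $1$, assume that $g_i(C_i(L))$ lies in one coset of a subgroup $H_i\subset E(L)$ such that $E(L)/H_i$ is infinite and of finite exponent. Then $E(L)\setminus\bigcup_i g_i(C_i(L))$ is infinite.
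\end{lemma}

\begin{proof}
Let $I$ be the set of indices for which $C_i$ has genus $1$. The other curves have genus at least $2$. Choose $e\geq1$ with $eE(L)\subset H_i$ for all $i\in I$. Let $\Gamma\subset E(L)$ be a finitely generated subgroup which contains a non-torsion point and, for each $i\in I$, contains $r+1$ points that are distinct modulo $H_i$.

For $i\in I$, the set $\Gamma\cap g_i(C_i(L))$ lies in one coset of $\Gamma\cap H_i$. This subgroup contains $e\Gamma$ and has index greater than $r$ in $\Gamma$. At most $r$ such cosets cannot cover the finite group $\Gamma/e\Gamma$. So some coset $\Gamma_0$ of $e\Gamma$ in $\Gamma$ avoids $g_i(C_i(L))$ for all $i\in I$, and $\Gamma_0$ is infinite.

Now choose a layer $k'$ over which $E$, the points of $\Gamma$ and all the $g_i$ are defined, and let $m$ bound the degrees of the $g_i$. Every point of $C_i(L)$ above $\Gamma$ is defined over the number field $k'_{(m)}$. For $i\notin I$ there are finitely many such points, by Faltings' theorem \cite{FAL}. Removing their images from $\Gamma_0$ leaves an infinite set.
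\end{proof}

An \emph{elliptic fibration} $X\to\P^n$ is a dominant morphism of varieties whose generic fiber is an elliptic curve. Our statements are birational, so we may replace $X$ by an elliptic scheme over a dense open set $U\subset\P^n$. An \emph{isogeny} $\varphi\colon X'\to X$ means an isogeny of generic fibers over the function field of $\P^n$. Then $X'$ also extends to an elliptic scheme over $U$, because it is the quotient of $X$ by a finite \'etale subgroup. The isogeny specializes to an isogeny $\varphi_b\colon X'_b\to X_b$ at each $b\in U$.

\begin{mydef}
Let $X\to U\subset\P^n_L$ be an elliptic fibration. A point $b\in U(L)$ is \emph{rich} for $X$ if $X_b(L)/\varphi_b(X'_b(L))$ is infinite for every isogeny $\varphi\colon X'\to X$ of degree greater than $1$.
\end{mydef}

Taking $\varphi=[2]$ shows that the fiber over a rich point has a non-torsion $L$-point.

\begin{proposition}\label{prop:rich}
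If the set of rich points for $X$ is not thin in $\P^n_L$, then $X$ has the Hilbert property over $L$.
\end{proposition}

\begin{proof}
Let $f_i\colon Y_i\to X$ be finitely many finite covers of degree at least $2$, with $Y_i$ normal and geometrically integral. Let $Z\subsetneq X$ be closed. We look for a point of $X(L)$ outside $Z$ and outside every $f_i(Y_i(L))$.

Let $Y_i\to U_i\to U$ be the Stein factorization. If $U_i\to U$ has degree at least $2$, then the image of $Y_i(L)$ in $U(L)$ is thin. Let $\mathcal T$ be the union of these thin sets.

For each remaining index $i$, the generic fiber of $Y_i\to U$ is a smooth projective geometrically integral curve of genus at least $1$. If the genus is $1$, let $X'_i$ be its Jacobian. Then $f_i$ induces an isogeny $\varphi_i\colon X'_i\to X$ of degree $\deg f_i$, and
\begin{equation}\label{eq:coset}
f_i(y)-f_i(y')=\varphi_i([y-y'])
\end{equation}
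for points $y,y'$ of the generic fiber. These properties spread out to the fibers over a dense open set $U'\subset U$. Shrinking $U'$, we may also assume that $Z$ meets each fiber over $U'$ in a finite set.

By hypothesis there is a rich point $b\in U'(L)\setminus\mathcal T$. If $Y_{i,b}$ has genus $1$, then \eqref{eq:coset} shows that $f_i(Y_{i,b}(L))$ lies in one coset of $H_i=\varphi_{i,b}(X'_{i,b}(L))$. The quotient $X_b(L)/H_i$ is killed by $\deg\varphi_i$, and it is infinite because $b$ is rich. By Lemma~\ref{lem:curves}, infinitely many points of $X_b(L)$ lift to none of the $Y_i(L)$. All but finitely many of them lie outside $Z$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X\to U\subset\P^n_L$ be an elliptic fibration with non-constant $j$-invariant. Suppose that
\[
\mathcal A=\{b\in U(L): X_b(L)\text{ has infinite rank}\}
\]
is not thin in $\P^n_L$. Then there is a cyclic isogeny $X'\to X$ of degree at most $25$ such that $X'$ has the Hilbert property over $L$. In particular, $X(L)$ is Zariski-dense.
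\end{theorem}

\begin{proof}
Let $\mathcal I$ be the set of cyclic isogenies $\psi\colon X'\to X$, including the identity, up to isomorphism of the source. A member of $\mathcal I$ of degree $N$ gives a non-constant rational map $\P^n\dashrightarrow X_0(N)$. So $X_0(N)$ has genus $0$, and $N\leq25$. Since $\psi$ is determined by the kernel of its dual, $\mathcal I$ is finite.

Fix $b\in\mathcal A$. Among the $\psi\colon X'\to X$ in $\mathcal I$ for which $\psi_b$ has finite cokernel on $L$-points, choose one of largest degree. We claim that $b$ is rich for $X'$. If not, there is an isogeny $\varphi\colon X''\to X'$ of degree greater than $1$ such that $\varphi_b$ has finite cokernel on $L$-points. Then so does $(\psi\varphi)_b$, and $\psi\varphi$ is not cyclic by maximality. Hence $\psi\varphi$ is divisible by some prime $\ell$, and $X_b(L)/\ell X_b(L)$ is finite. This contradicts Lemma~\ref{lem:kummer}.

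Thus each point of $\mathcal A$ is rich for the source of some member of $\mathcal I$. As $\mathcal I$ is finite, one of these sources has a non-thin set of rich points. Proposition~\ref{prop:rich} applies to it. The last assertion holds because an isogeny is dominant.
\end{proof}

\subsection{CM points}

Let $K/F$ be as in the introduction, and write $\widehat R=R\otimes\widehat\Z$. The ring class field $K[\fc]$ is the abelian extension of $K$ with group
\[
\widehat K^\times/K^\times\widehat F^\times\widehat\cO_\fc^\times,\qquad \cO_\fc=\cO_F+\fc\cO_K.
\]

Let $E/F$ be a modular elliptic curve without complex multiplication. Let $\pi=\bigotimes_v\pi_v$ be the associated cuspidal automorphic representation of $\GL_2$, which has trivial central character. We recall three standard results.

\begin{enumerate}
\item[(C1)] (Tunnell \cite{TUN}, Saito \cite{SAI}.) Let $v$ be a finite place which does not split in $K$. Then either $\pi_v$ has a non-zero $K_v^\times$-fixed vector, or $\pi_v$ is a discrete series representation whose Jacquet--Langlands transfer to the quaternion division algebra has one. This is usually stated for invariant linear forms, which is equivalent because $K_v^\times/F_v^\times$ is compact.
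\end{enumerate}

Next, let $B/F$ be a quaternion algebra which contains $K$ and is split at exactly one real place. For a compact open subgroup $H\subset\widehat B^\times$, let $N_H$ be the smooth projective Shimura curve over $F$ whose non-cuspidal complex points are
\[
B^\times\backslash\bigl((\mathbb C\setminus\mathbb R)\times\widehat B^\times\bigr)/\widehat F^\times H.
\]
This curve is irreducible over $F$, though perhaps not geometrically. Let $z$ be the point of the upper half-plane fixed by $K^\times$. For the following, see \cite[\S\S1--2]{NEK} or \cite[\S\S3.1--3.2]{YZZ}.

\begin{enumerate}
\item[(C2)] (Eichler--Shimura, Jacquet--Langlands, Faltings.) Suppose that $\pi_v$ is a discrete series representation at each finite place where $B$ ramifies, so that $\pi$ transfers to a representation $\pi^B$. If $\pi^B$ has a non-zero $H$-fixed vector, then there is a finite morphism $N_H\to E$ over $F$.
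\item[(C3)] (Shimura reciprocity.) For $g\in\widehat B^\times$, the field of definition over $K$ of the point $[z,g]\in N_H$ is the abelian extension corresponding to the subgroup $K^\times\widehat F^\times(\widehat K^\times\cap gHg^{-1})$ of $\widehat K^\times$.
\end{enumerate}

In the next proposition, the tower does not depend on the conductor of $E$. The last step of the proof is the usual one; compare \cite{NS,BI}.

\begin{proposition}\label{prop:CM}
Let $\fq\nmid2$ be a prime of $F$ which does not split in $K$, let $\fp\neq\fq$ be a prime of $F$, and put $L=K[\fq\fp^\infty]$. Then every modular elliptic curve $E/F$ with $v_\fq(j(E))<0$ has infinite rank over $L$.
\end{proposition}

\begin{proof}
Since $j(E)$ is not integral, $E$ has no complex multiplication. Moreover $\pi_\fq$ is the twist of the Steinberg representation by a character $\mu$ with $\mu^2=1$. As $\fq\nmid2$, the character $\mu$ is trivial on $1+\fq\cO_{F,\fq}$.

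\smallskip
\noindent\textbf{The quaternion algebra.}
Let $\Sigma_0$ be the set of finite places $v\neq\fp,\fq$ which do not split in $K$ and for which $\pi_v$ has no non-zero $K_v^\times$-fixed vector. By (C1), $\pi_v$ is a discrete series representation at these places, so $\Sigma_0$ is finite. Let $\Sigma$ be whichever of $\Sigma_0$ and $\Sigma_0\cup\{\fq\}$ satisfies
\[
\#\Sigma\equiv[F:\Q]-1\pmod 2.
\]
Let $B$ be the quaternion algebra ramified exactly at $\Sigma$ and at all real places but one. No place of $\Sigma$ splits in $K$, so we may embed $K$ in $B$. The transfer $\pi^B$ exists. Fix a maximal order $R\subset B$ containing $\cO_K$.

\smallskip
\noindent\textbf{The level.}
We choose $H=\prod_vH_v$ so that $H_v$ fixes a non-zero vector of $\pi^B_v$ for every finite $v$, and so that $H_v$ contains $(\cO_F+\fq\cO_K)_v^\times$ for every $v\neq\fp$.

Let $v\neq\fp,\fq$. If $\pi_v$ is unramified, take $H_v=R_v^\times$. At each of the finitely many other such $v$, there is a non-zero vector of $\pi_v^B$ fixed by $\cO_{K,v}^\times$. For non-split $v$, this follows from (C1) and the definition of $\Sigma_0$. For split $v$, the group $\cO_{K,v}^\times$ is conjugate to the group of diagonal matrices in $\GL_2(\cO_{F,v})$, which fixes the newvector. In either case the stabilizer of the vector is open, so it contains a compact open subgroup $H_v\supset\cO_{K,v}^\times$.

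At $\fq$, take $H_\fq=\cO_{F,\fq}^\times(1+\fq R_\fq)$. The character $\mu\circ\operatorname{Nrd}$ is trivial on this group. If $\fq\in\Sigma$, then $\pi^B_\fq$ is exactly this character. If $\fq\notin\Sigma$, then $H_\fq$ lies in an Iwahori subgroup, which fixes a non-zero vector of the Steinberg representation. So $H_\fq$ has a non-zero fixed vector in both cases.

The algebra $B$ splits at $\fp$. Identify $B_\fp$ with $\End_{F_\fp}(K_\fp)$ so that $K_\fp$ acts by multiplication. Take for $H_\fp$ any compact open subgroup which preserves the lattice $\cO_{K,\fp}$ and fixes a non-zero vector of $\pi_\fp$.

By (C2), there is a finite morphism $f\colon N_H\to E$ over $F$.

\smallskip
\noindent\textbf{The points.}
For $m\geq1$, choose $g_m\in B_\fp^\times$ with $g_m\cO_{K,\fp}=\cO_{F,\fp}+\fp^m\cO_{K,\fp}$, and put $x_m=[z,g_m]$. The group $\widehat K^\times\cap g_mHg_m^{-1}$ is compact, so it lies in $\widehat\cO_K^\times$. Its component at $\fp$ preserves the order $\cO_{F,\fp}+\fp^m\cO_{K,\fp}$, so it consists of units of that order. The group is also open, and our choice of $H$ gives
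\[
\widehat\cO_{\fq\fp^{m'}}^\times\subset\widehat K^\times\cap g_mHg_m^{-1}\subset\widehat\cO_{\fp^m}^\times
\]
for some $m'$. By (C3), $K[\fp^m]\subset K(x_m)\subset L$. Therefore $f(x_m)\in E(L)$, and
\begin{equation}\label{eq:degree}
[K(f(x_m)):K]\geq\frac{[K[\fp^m]:K]}{\deg f}\longrightarrow\infty\qquad(m\to\infty).
\end{equation}

\smallskip
\noindent\textbf{Infinite rank.}
By Serre's open image theorem \cite{SER72}, the image of $\Gal(\overline K/K)$ in $\GL_2(\widehat\Z)$ is open. Since $L/K$ is abelian, the image of $\Gal(\overline K/L)$ contains an open subgroup of $\operatorname{SL}_2(\widehat\Z)$. So the torsion subgroup of $E(L)$ is finite, say of order $e$.

Suppose that $E(L)$ has finite rank. Then $E(L)/E(k')$ is torsion for some layer $k'$ of $L/K$. For $P\in E(L)$ and $\sigma\in\Gal(L/k')$, the point $\sigma P-P$ is then torsion, so $eP\in E(k')$. Thus every point of $E(L)$ has degree at most $e^2$ over $k'$. This contradicts \eqref{eq:degree}.
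\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We first check that there are infinitely many choices for $\fq$. On a suitable line in $\P^n_F$, the $j$-invariant is a quotient of two coprime binary forms of the same positive degree. Infinitely many primes $\fq$ have the property that the denominator has a zero in $\P^1(\cO_F/\fq)$. Discard those dividing $2$ or the resultant. For each of the others, lift this zero to an $F$-point with smooth fiber. That fiber has non-integral $j$-invariant at $\fq$.

Now fix $\fq$, $K$ and $\fp$ as in the statement. By (T2), the set
\[
\Omega=\{b\in U(F):v_\fq(j(X_b))<0\}
\]
is not thin. Freitas, Le Hung and Siksek \cite[Thm.~5]{FLS} proved that the non-modular elliptic curves over $F$ have only finitely many $j$-invariants. Since $j$ is non-constant, after removing from $\Omega$ a set which is not Zariski-dense we may assume that $X_b$ is modular for every $b\in\Omega$.

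By Proposition~\ref{prop:CM}, $X_b(L)$ has infinite rank for all $b\in\Omega$. By (T1) and Lemma~\ref{lem:thin}, $\Omega$ is not thin in $\P^n_L$. Both assertions now follow from Theorem~\ref{thm:criterion}.
\end{proof}

\section{Anticyclotomic points on degree-one del Pezzo surfaces}

Let $S$ be a del Pezzo surface of degree one over $\Q$. We write it as
\[
S\colon\ y^2=x^3+A(u,v)x+B(u,v)\quad\subset\P(2,3,1,1),
\]
where $A,B\in\Z[u,v]$ are forms of degrees $4$ and $6$, and we put $\Delta=4A^3+27B^2$. Blowing up the base point of $|{-K_S}|$ gives an elliptic fibration $\mathcal E\to\P^1$. Its geometric fibers are irreducible, so each singular fiber has Kodaira type $\mathrm I_1$ or $\mathrm{II}$. The $j$-invariant has a simple pole at a fiber of type $\mathrm I_1$, and it vanishes at a fiber of type $\mathrm{II}$. There is at least one singular fiber. So if $j$ is constant, then $A=0$ and $B$ has six simple zeros.

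We first determine the isogenies of $\mathcal E$.

\begin{lemma}\label{lem:isog}
Let $L\subset\overline\Q$ be a field and let $E$ be the generic fiber of $\mathcal E_L$.
\begin{enumerate}
\item If $j$ is non-constant, then $E$ has no cyclic isogeny of degree greater than $1$.
\item If $j$ is constant and $\sqrt{-3}\in L$, then every isogeny $E'\to E$ is an isomorphism $E'\to E$ followed by an endomorphism of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to rule out a subgroup $C\subset E$ of prime order $\ell$ defined over $\overline\Q(\P^1)$. Let $j'$ be the $j$-invariant of $E/C$. Both $j$ and $j'$ are composites of the same map $\P^1\to X_0(\ell)$ with maps $X_0(\ell)\to\P^1$ of degree $\ell+1$. Hence $\deg j'=\deg j$.

On the other hand, $j$ and $j'$ have the same poles, because potential good reduction is invariant under isogeny. Over the completion at a pole, $E$ is a Tate curve whose parameter $q$ has valuation $1$. Its only Galois-stable subgroup of order $\ell$ is $\mu_\ell$, and the quotient has parameter $q^\ell$. So every pole of $j'$ has order $\ell$. This gives $\deg j'=\ell\deg j$, a contradiction.

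(2) The ring $\cO=\Z[\zeta_3]$ acts on $E$ over $L(\P^1)$. Near a zero of $B$, the curve $E$ is the sextic twist of a constant curve by a uniformizer. A generator of inertia there acts on the torsion of $E$ as a primitive sixth root of unity in $\cO$. Hence every Galois-stable finite subgroup of $E$ is an $\cO$-submodule. The torsion of $E$ is isomorphic to $\Q(\sqrt{-3})/\cO$ and $\cO$ is a principal ideal domain, so such a subgroup is $E[\alpha]$ for some $\alpha\in\cO$.

Apply this to the kernel of the dual of $\varphi\colon E'\to E$. We get $\widehat\varphi=\iota\circ\alpha$ for an isomorphism $\iota\colon E\to E'$, and so $\varphi=\overline\alpha\circ\iota^{-1}$.
\end{proof}

Theorem~\ref{thm:1} and Lemma~\ref{lem:isog} already give the Hilbert property for $S$ over ring class towers when $j$ is non-constant. To reach the anticyclotomic $\Z_p$-extension itself, we use the following non-vanishing results.

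\begin{theorem}\label{thm:nonvanishing}
Let $E/\Q$ be an elliptic curve, let $K$ be an imaginary quadratic field and let $p$ be a prime. The group $E(K_{p,\infty})$ has infinite rank in each of the following cases.
\begin{enumerate}
\item \textup{(Cornut--Vatsal.)} The curve $E$ has no complex multiplication, the prime-to-$p$ part $N'$ of its conductor is prime to the discriminant of $K$, and an even number of primes inert in $K$ divide $N'$ to an odd power.
\item \textup{(Greenberg, Rohrlich, Gross--Zagier.)} The curve $E$ has complex multiplication by $\cO_K$, and $p\geq5$ is a prime of good reduction which is inert in $K$.
\end{enumerate}
\end{theorem}

Part (1) is the indefinite case of the main theorem on CM points in \cite[Thm.~4.1]{CV}, which allows $p$ to divide the conductor. We take the trivial character on the torsion subgroup of $\Gal(K[p^\infty]/K)$. The theorem then provides, for every large $m$, a character of $\Gal(K_{p,\infty}/K)$ of conductor $p^m$ occurring in $E(K_{p,\infty})\otimes\mathbb C$. In case (2), the root numbers of the anticyclotomic twists alternate from layer to layer. By Rohrlich's theorem \cite{ROH} and the Gross--Zagier formula, the rank then increases in every second sufficiently high layer; see \cite[\S1]{GRE} and \cite[\S1]{BKO}.

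For fixed $K$, put
\[
\mathcal A_p=\{b\in\P^1(\Q):\mathcal E_b\text{ is smooth and }\mathcal E_b(K_{p,\infty})\text{ has infinite rank}\}.
\]
We cannot determine the parity in Theorem~\ref{thm:nonvanishing}(1) for a general fiber. Instead we compare two towers for which the parities are opposite.

\begin{proposition}\label{prop:twoprimes}
Suppose that $j$ is non-constant. There is an integer $M\geq1$ such that, for every imaginary quadratic field $K$ of discriminant $D$ prime to $M$, the set $\mathcal A_p$ is not thin for all $p$ in a set of primes of density at least $1/24$.
\end{proposition}

\begin{proof}
There is a fiber of type $\mathrm I_1$, so $\Delta$ has a primitive irreducible factor $G\in\Z[u,v]$ which is coprime to $A$. Let $k_G$ be its splitting field. Fix coprime integers $u_0,v_0$ with $\Delta(u_0,v_0)\neq0$, and put
\[
M=6\,\bigl|\Delta(u_0,v_0)\operatorname{Res}(G,A)\operatorname{disc}(k_G)\bigr|.
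\]
Given $K$, let $\mathcal P$ be the set of primes $p\nmid M$ which are inert in $K$ and for which $G$ has a zero in $\P^1(\mathbb F_p)$.

The group $\Gal(k_G/\Q)$ acts transitively on the at most $12$ zeros of $G$. Its elements fix one zero on average, so at least $1/12$ of them have a fixed point. Since $D$ is prime to $M$, the field $K$ is not contained in $k_G$. By Chebotarev's theorem, $\mathcal P$ has density at least $1/24$. It remains to show that $\mathcal A_p$ is thin for at most one $p\in\mathcal P$.

Let $p,p'\in\mathcal P$ be distinct. Let $\Omega$ be the set of points $b=[u:v]$, with $u,v$ coprime integers and $\Delta(u,v)\neq0$, such that
\[
G(u,v)\equiv0\pmod p\qquad\text{and}\qquad [u:v]\equiv[u_0:v_0]\pmod\ell\quad\text{for every prime }\ell\mid Dp'.
\]
These are non-empty open conditions at distinct primes, so $\Omega$ is not thin by (T2).

Let $b\in\Omega$. The curve $\mathcal E_b$ has good reduction at every prime dividing $Dp'$. It has multiplicative reduction at $p$, since $p\mid\Delta(u,v)$ and $p\nmid6A(u,v)$. In particular, it has no complex multiplication. Let $N$ be its conductor, and let $\nu$ be the number of primes inert in $K$ which divide $N$ to an odd power. The prime $p$ is one of them.

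If $\nu$ is even, apply Theorem~\ref{thm:nonvanishing}(1) at $p'$, where $N'=N$. This gives $b\in\mathcal A_{p'}$. If $\nu$ is odd, apply it at $p$, where $N'=N/p$ has $\nu-1$ such primes. This gives $b\in\mathcal A_p$. Thus $\Omega\subset\mathcal A_p\cup\mathcal A_{p'}$, and the two sets cannot both be thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
It is enough to prove the Hilbert property for $\mathcal E$. Write $L=K_{p,\infty}$.

\smallskip
\noindent\textbf{Non-constant $j$-invariant.}
Take $M$, $K$ and $p$ as in Proposition~\ref{prop:twoprimes}. By (T1) and Lemma~\ref{lem:thin}, $\mathcal A_p$ is not thin in $\P^1_L$. Theorem~\ref{thm:criterion} gives a cyclic isogeny $X'\to\mathcal E_L$ whose source has the Hilbert property. By Lemma~\ref{lem:isog}(1), this isogeny has degree $1$.

\smallskip
\noindent\textbf{Constant $j$-invariant.}
Now $A=0$ and $K=\Q(\sqrt{-3})$. Fix coprime integers $u_0,v_0$ with $B(u_0,v_0)\neq0$. Let $p\equiv2\pmod3$ be a prime not dividing $6B(u_0,v_0)$, and let $\Omega\subset\P^1(\Q)$ be the set of points congruent to $[u_0:v_0]$ modulo $p$. By (T1), (T2) and Lemma~\ref{lem:thin}, $\Omega$ is not thin in $\P^1_L$.

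For $b\in\Omega$, the curve $\mathcal E_b$ has complex multiplication by $\cO_K$ and good reduction at $p$. So $\mathcal E_b(L)$ has infinite rank by Theorem~\ref{thm:nonvanishing}(2). Let $\varphi\colon X'\to\mathcal E_L$ be an isogeny of degree greater than $1$. By Lemma~\ref{lem:isog}(2), we have $\varphi_b(X'_b(L))=\beta\,\mathcal E_b(L)$ for some non-zero non-unit $\beta\in\cO_K$. This subgroup has infinite index by Lemma~\ref{lem:kummer}. Hence every point of $\Omega$ is rich, and Proposition~\ref{prop:rich} applies.
\end{proof}

It remains to treat the other geometrically rational surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We may replace $X$ by a minimal model, which still has a rational point. By Iskovskikh's classification \cite{ISK}, $X$ is then a del Pezzo surface or a conic bundle over $\P^1$. Degree one is covered by Theorem~\ref{thm:2}.

\smallskip
\noindent\textbf{Degree at least two.}
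By Lemma~\ref{lem:thin}, it suffices to prove the Hilbert property over some imaginary quadratic field. In degree at least $3$ it holds over every number field, as recalled in the introduction. In degree $2$, by \cite{DSW24} it holds over every number field over which $X$ has a point outside a certain proper closed subset $Z$.

Let $P\in X(\Q)$ and let $\kappa\colon X\to\P^2$ be the anticanonical double cover. The preimage of a general rational line through $\kappa(P)$ is a smooth genus-$1$ curve through $P$ which is not contained in $Z$. Write it as $y^2=h(x)$ with $h$ a monic cubic over $\Q$. Every sufficiently negative $x\in\Q$ gives a point over an imaginary quadratic field, and only finitely many of these points lie in $Z$.

\smallskip
\noindent\textbf{Conic bundles.}
Take $K=\Q(i)$ and $L=K_{2,\infty}$. We claim that every smooth conic over $\Q$ has an $L$-point. Over $K$, its Brauer class can ramify only at finitely many primes $(a)$ which are split over $\Q$. By class field theory, $\Gal(L/K)$ is the quotient of $\Z_2[i]^\times/\Z_2^\times$ by its torsion subgroup, and the Frobenius at $(a)$ is the class of $a^{\pm1}$. This class is non-trivial, because $a/\overline a$ is not a root of unity. So these primes all have even local degree in some layer of $L/K$. The conic has a point everywhere locally over that layer, and the claim follows from the Hasse principle.

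Thus every smooth fiber of $X$ over $\P^1(\Q)$ becomes isomorphic to $\P^1_L$ over $L$. By (T1) and Lemma~\ref{lem:thin}, $\P^1(\Q)$ is not thin in $\P^1_L$. In particular, these fibers have the Hilbert property over $L$. By \cite[Thm.~1.1]{BFP}, the source of a dominant morphism has the Hilbert property if the fibers over a non-thin set of rational points have it. Hence $X$ has the Hilbert property over $L$.
\end{proof}

\end{document}
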